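# A short proof of the bilinear Bochner–Riesz theorem on Métivier groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bagchi, Molla and Singh on bilinear Bochner–Riesz means on Métivier groups, in its full range of exponents. We write the means as an integral of products of complex-time heat operators and apply two elementary weighted $L^2$ estimates. No multiplier theorem, restriction estimate or Laguerre expansion is used. When the target exponent $p$ is below $1$, the proof also lowers the known threshold by $1/p-1$.

## 1. Introduction

Let $G=\mathbb R^{d_1}\times\mathbb R^{d_2}$, with $d_1,d_2\ge1$, be a two-step group with points $x=(x',x'')$ and product
$$xy=(x'+y',\;x''+y''+\tfrac12[x',y']).$$
Put $d=d_1+d_2$ and $Q=d_1+2d_2$. Define skew-symmetric matrices $J_\lambda$ by $\langle J_\lambda x',y'\rangle=\lambda\cdot[x',y']$. We assume that $G$ is a *Métivier group*, meaning that $J_\lambda$ is invertible for every $\lambda\neq0$.

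The left- and right-invariant horizontal vector fields are
$$X_j=\partial_{x'_j}+\tfrac12[x',e_j]\cdot\partial_{x''},\qquad Y_j=\partial_{x'_j}-\tfrac12[x',e_j]\cdot\partial_{x''}.$$
Write $\nabla=(X_1,\dots,X_{d_1})$. The sub-Laplacian $L=-\sum_j X_j^2$ is the self-adjoint operator of the form $\|\nabla u\|_2^2$ on $\{u\in L^2:\nabla u\in L^2\}$.

For $\alpha>0$ and $f,g\in L^2(G)$, the bilinear Bochner–Riesz mean is
$$\mathcal B^\alpha(f,g)(x)=\big[(1-L\otimes I-I\otimes L)_+^\alpha(f\otimes g)\big](x,x).$$
The function in brackets is continuous, as Section 2 shows. This is the operator of [BMS], in the form given in Section 3 of that paper.

Throughout, $1\le p_1,p_2\le\infty$ and $1/p=1/p_1+1/p_2$. Define $\sigma(p_1,p_2)$ by the last column of the following table when $p_1\le p_2$, and by symmetry otherwise.

| Region | Range | Threshold in [BMS, Theorem 1.2] | $\sigma(p_1,p_2)$ |
|---|---|---|---|
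| I | $2\le p_1,\ p\le2$ | $(d-1)(1-\frac1p)$ | the same |
| II | $2\le p_1,\ p\ge2$ | $\frac{d-1}2+d(\frac12-\frac1p)$ | $(d-1)(1-\frac1p)$ |
| III | $p_1\le2\le p_2,\ p\ge1$ | $Q(\frac1{p_1}-\frac12)+(d-1)(1-\frac1p)$ | the same |
| IV | $p_1\le2\le p_2,\ p\le1$ | $Q(\frac12-\frac1{p_2})+(d+1)(\frac1p-1)$ | $Q(\frac12-\frac1{p_2})+d(\frac1p-1)$ |
| V | $p_2\le2$ | $(d+1)(\frac1p-1)$ | $d(\frac1p-1)$ |

**Theorem.** *If $\alpha>\sigma(p_1,p_2)$, then*
$$\|\mathcal B^\alpha(f,g)\|_p\le C\|f\|_{p_1}\|g\|_{p_2}$$
*for all $f\in L^2\cap L^{p_1}$ and $g\in L^2\cap L^{p_2}$, and in particular for all Schwartz functions.*

By dilation, the same constant works when $L$ is replaced by $L/\rho$ for any $\rho>0$.

The threshold of [BMS] exceeds $\sigma$ by $\frac12-\frac1p\ge0$ in Region II, and by $\frac1p-1\ge0$ in Regions IV and V. So the Theorem contains their main result, [BMS, Theorem 1.2], including the cases $p_i=1$ and $p_i=\infty$.

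### Previous results

Wang and Zhu [WZ] obtained thresholds in terms of $Q$. Bagchi, Molla and Singh [BMS] obtained the thresholds in the table, and theirs is the only proof I know that covers all five regions. It imports three substantial results:

- weighted pointwise bounds for multiplier kernels on $G\times G$ [M];
- the sharp $L^1$ multiplier theorems on $G$ and on $G\times G$ [HZ, M];
- weighted Plancherel estimates [N].

It then uses a four-part splitting of the kernel, a covering of $G$ by balls, and Fourier series and Laguerre expansions. Six exponent pairs are treated by separate arguments before interpolating.

Singh [S] has since improved the thresholds for $2\le p_1,p_2<\infty$, using estimates for Stein's square function in the Stein–Tomas range. We claim no new exponents in that range.

### What is new

The main contribution is the proof. It uses none of the imported results or constructions just listed. One pointwise inequality, (8) below, handles five of the six exponent pairs. The sixth follows from Cauchy–Schwarz and an energy estimate. Beyond basic analysis, we quote only the standard description of the heat kernel and the bilinear Riesz–Thorin theorem. In particular, the passage from $Q$ to $d$ is proved here in full.

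To my knowledge, the improvement for $p<1$ is also new. At $(p_1,p_2)=(1,1)$ the threshold drops from $d+1$ to $d$, and at $(1,2)$ from $(d+1)/2$ to $d/2$. In [BMS, Theorem 1.3] these values are reached only under Fourier support assumptions on the inputs.

### Sources of the ideas

Separating variables by Fourier analysis of the multiplier comes from [BGSY], and bounding the means by a product of square functions comes from [JLV]. Schrödinger square functions like ours appear in [LRS] and [S]. Lemma 1 is the Davies–Gaffney weighted energy method (see [D]).

Lemma 2 is a form of the weighted Plancherel estimate of [HZ, M]. From those papers I take the first-layer weight and the idea of expressing it through $X_j-Y_j$. The scaling step in its proof is related to Christ's computation of the Plancherel measure [C].

## 2. A formula for the means

These are the two quoted facts.

**Heat kernel** [FS, Chapter 1]. There is a Schwartz function $h$ such that, for $s>0$,
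$$e^{-sL}f=f*h_s,\qquad h_s(x)=s^{-Q/2}h(x'/\sqrt s,\,x''/s).$$
Here $f*g(x)=\int f(y)g(y^{-1}x)\,dy$.

**Bilinear Riesz–Thorin theorem** ([GO, Theorem 3.2], for a constant family). Let $B:C_c\times C_c\to L^1_{\rm loc}$ be bilinear. Suppose that $\|B(f,g)\|_q\le C\|f\|_{q_1}\|g\|_{q_2}$ holds for two triples of exponents in $(0,\infty]$, with constants $C_0$ and $C_1$. Then for $0<\theta<1$ it holds with constant $C_0^{1-\theta}C_1^\theta$ for the triple whose reciprocals are the corresponding convex combination.

By compactness, the Métivier condition gives
$$|\lambda|\,|x'|\lesssim|J_\lambda x'|. \tag{1}$$
Thus $\lambda\mapsto J_\lambda e_1$ is injective, so $d_2\le d_1$. Also $d_1\ge2$, since $J_\lambda$ is skew-symmetric and invertible for $\lambda\ne0$.

For $t\in\mathbb R$ put
$$U_t=e^{-(3+it)L},\qquad k_t=e^{-(2+it)L}h .$$
Functions of $L$ commute with left translations. Hence
$$U_tf=f*k_t,\qquad k_t=h*(e^{-itL}h)*h. \tag{2}$$
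The map $t\mapsto k_t$ is continuous and bounded in $L^2$. So for $f\in L^2$, the function $U_tf(x)$ is continuous in $(t,x)$ and bounded by $C\|f\|_2$.

The Fourier transform of $r_+^\alpha e^{-3r}$ is $\Gamma(\alpha+1)(3+it)^{-\alpha-1}$, which is integrable. Fourier inversion at $r=1-s$ gives
$$(1-s)_+^\alpha=\int_{\mathbb R}c(t)\,e^{-(3+it)s}\,dt,\qquad c(t)=\frac{\Gamma(\alpha+1)\,e^{3+it}}{2\pi\,(3+it)^{\alpha+1}} .$$
By the spectral theorem, $(1-L\otimes I-I\otimes L)_+^\alpha(f\otimes g)$ is the continuous function $\int c(t)\,U_tf\otimes U_tg\,dt$. On the diagonal this reads
$$\mathcal B^\alpha(f,g)=\int_{\mathbb R}c(t)\,U_tf\cdot U_tg\,dt,\qquad |c(t)|\lesssim(1+|t|)^{-\alpha-1}. \tag{3}$$

In particular, $\|\mathcal B^\alpha(f,g)\|_\infty\lesssim\|f\|_2\|g\|_2$. Truncation and mollification approximate $f$ and $g$ in $L^2$ without increasing any $L^q$ norm with $q\ge1$. By Fatou's lemma, it therefore suffices to prove the Theorem for $f,g\in C_c(G)$.

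From now on $R\ge1$. Implicit constants may depend on $G$ and on fixed exponents, but never on $R$, on $t$, or on the functions being estimated.

## 3. Two weighted $L^2$ estimates

The first estimate says that $U_t$ is local at scale $R$ when $|t|\le R$. Let
$$w_R(x)=1+|x'/R|^4+|x''/R^2|^2 .$$
We have $|\nabla w_1|\lesssim|x'|^3+|x'||x''|\lesssim w_1$. By scaling, $|\nabla w_R|\lesssim w_R/R$.

**Lemma 1.** *Fix $M\in\mathbb R$. Uniformly for $\operatorname{Re}z\ge1$, $|z|\le4R$ and $f\in L^2$,*
$$\|w_R^M e^{-zL}f\|_2\lesssim\|w_R^Mf\|_2 .$$

*Proof.* First let $M\le0$. Then $\omega=w_R^M$ is bounded, and $|\nabla\omega|\le b\,\omega/R$ with $b$ independent of $R$. So multiplication by $\omega^2$ preserves the form domain of $L$. For $u=e^{-szL}f$ with $s>0$,
$$\begin{aligned}
\tfrac12\tfrac{d}{ds}\|\omega u\|_2^2&=-\operatorname{Re}\big(z\,\langle\nabla u,\nabla(\omega^2u)\rangle\big)\\
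&\le-\|\omega\nabla u\|_2^2+8b\,\|\omega\nabla u\|_2\|\omega u\|_2\;\le\;16b^2\|\omega u\|_2^2 .
\end{aligned}$$
Gronwall's inequality on $0\le s\le1$ gives the claim. The case $M>0$ follows by duality from the case $(-M,\bar z)$. ∎

Since $w_R\le w_1$ and $h$ is Schwartz, Lemma 1 gives
$$\|w_R^Mk_t\|_2\lesssim1\qquad(M\ge0,\ |t|\le R). \tag{4}$$

The second estimate is the one that lowers $Q$ to $d$.

**Lemma 2.** *Fix $0\le\gamma<d_2/2$. For all $t\in\mathbb R$ and all compactly supported $a\in L^2(\mathbb R)$,*
$$\big\||x'|^\gamma k_t\big\|_2\lesssim1,\qquad\Big\||x'|^\gamma\int a(t)k_t\,dt\Big\|_2\lesssim\|a\|_2 .$$

*Proof.* Let $T$ be the Fourier multiplier $|\lambda|$ in the variable $x''$. Translations in $x''$ are central. Hence powers of $T$ commute with bounded functions of $L$, and with convolution by $h$ on either side.

*Step 1: the operator $Au=|x'|^\gamma\,T^\gamma(h*u*h)$ is bounded on $L^2$.*

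In a convolution, $X_j$ falls on the last factor and $Y_j$ on the first. So for every integer $m\ge0$,
$$(X_j-Y_j)^m(h*u*h)=\sum_{l=0}^m(-1)^l\binom ml\,(Y_j^lh)*u*(X_j^{m-l}h).$$
By Young's inequality, this has $L^2$ norm $\lesssim\|u\|_2$.

After the Fourier transform in $x''$, the field $X_j-Y_j$ becomes multiplication by $i(J_\lambda x')_j$. For an integer $m>\gamma$, (1) gives
$$|x'|^\gamma|\lambda|^\gamma\lesssim1+\sum_j|(J_\lambda x')_j|^m .$$
Plancherel's theorem in $x''$ now shows that $\|Au\|_2\lesssim\|u\|_2$.

*Step 2: almost orthogonality in $t$.*

The function $v=T^{-\gamma}h$ is in $L^2$, because $h$ is Schwartz and $2\gamma<d_2$. Put $v_t=e^{-itL}v$. By (2),
$$|x'|^\gamma k_t=Av_t .$$
Since $\|v_t\|_2=\|v\|_2$, the first estimate follows.

For $s>0$, the scaling of the heat kernel gives
$$\langle e^{-2sL}v,v\rangle=\|T^{-\gamma}h_{1+s}\|_2^2=(1+s)^{-\beta}\|v\|_2^2,\qquad\beta=\tfrac Q2-2\gamma>\tfrac{d_1}2\ge1 .$$
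Both $\langle e^{-2sL}v,v\rangle$ and $(1+s)^{-\beta}$ are holomorphic for $\operatorname{Re}s>0$ and continuous for $\operatorname{Re}s\ge0$. So we may take $s=i(t-\tau)/2$, which gives
$$|\langle v_t,v_\tau\rangle|\lesssim(1+|t-\tau|)^{-\beta}.$$
As $\beta>1$,
$$\Big\|\int a(t)v_t\,dt\Big\|_2^2\lesssim\iint\frac{|a(t)|\,|a(\tau)|}{(1+|t-\tau|)^{\beta}}\,dt\,d\tau\lesssim\|a\|_2^2 .$$
Applying $A$ gives the second estimate. ∎

## 4. A square function

Define
$$S_Rf(x)=\Big(\frac1R\int_{-R}^R|U_tf(x)|^2\,dt\Big)^{1/2}.$$

**Lemma 3.** *For every $\varepsilon>0$ and $f\in C_c(G)$,*
$$\|S_Rf\|_1\lesssim R^{\frac d2+\varepsilon}\|f\|_1,\qquad\|S_Rf\|_2\lesssim\|f\|_2,\qquad\|S_Rf\|_\infty\lesssim R^{\frac{d-1}2+\varepsilon}\|f\|_\infty .$$

*Proof.* The $L^2$ bound holds because each $U_t$ is a contraction. For the other two, put
$$K_*=\Big(\frac1R\int_{-R}^R|k_t|^2\,dt\Big)^{1/2},\qquad K_a=\int_{-R}^Ra(t)k_t\,dt,$$
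where $a$ ranges over the unit ball of $L^2(-R,R)$. Minkowski's inequality and duality in $L^2(-R,R)$ give, respectively,
$$S_Rf\le|f|*K_*,\qquad S_Rf(x)=R^{-1/2}\sup_a|f*K_a(x)| .$$
So it suffices to prove that
$$\|K\|_1\lesssim R^{d/2+\varepsilon}\qquad\text{for }K=K_*\text{ and for }K=K_a. \tag{5}$$

In both cases, Lemma 2 gives $\||x'|^\gamma K\|_2\lesssim1$ for $0\le\gamma<d_2/2$. Also, (4) gives $\|w_R^MK\|_2\lesssim R^{1/2}$ for every $M\ge0$. For $0<\theta<1$, Hölder's inequality yields
$$\begin{aligned}
\|K\|_1&\le\big\||x'|^\gamma K\big\|_2^{1-\theta}\;\big\|w_R^{Q/\theta}K\big\|_2^{\theta}\;\big\||x'|^{-(1-\theta)\gamma}w_R^{-Q}\big\|_2\\
&\lesssim R^{\theta/2}\,R^{Q/2-(1-\theta)\gamma}.
\end{aligned}$$
The last norm is finite because $2\gamma<d_2\le d_1$, and its dependence on $R$ follows by scaling. As $\theta\to0$ and $\gamma\to d_2/2$, the total exponent tends to $(Q-d_2)/2=d/2$. This proves (5). ∎

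## 5. Proof of the Theorem

Split the integral (3) as $\mathcal B^\alpha=\sum_{R=1,2,4,\dots}B_R$. Here $B_1$ is the part with $|t|\le1$, and for $R\ge2$, $B_R$ is the part with $R/2<|t|\le R$. Then
$$|B_R(f,g)|\lesssim R^{-\alpha}\cdot\frac1R\int_{-R}^R|U_tf|\,|U_tg|\,dt. \tag{6}$$
Since $\|\cdot\|_p^{\min(p,1)}$ is subadditive, it suffices to show that for every $\varepsilon>0$,
$$\|B_R(f,g)\|_p\lesssim R^{\sigma(p_1,p_2)-\alpha+\varepsilon}\|f\|_{p_1}\|g\|_{p_2}. \tag{7}$$
By symmetry, assume $p_1\le p_2$. We first prove (7) at six points.

| $(p_1,p_2)$ | $(\infty,\infty)$ | $(2,\infty)$ | $(2,2)$ | $(1,2)$ | $(1,1)$ | $(1,\infty)$ |
|---|---|---|---|---|---|---|
| $\sigma$ | $d-1$ | $\frac{d-1}2$ | $0$ | $\frac d2$ | $d$ | $\frac Q2$ |

**The first five points.** Cauchy–Schwarz in (6) gives the pointwise bound
$$|B_R(f,g)|\lesssim R^{-\alpha}\,S_Rf\cdot S_Rg. \tag{8}$$
Hölder's inequality $\|FH\|_p\le\|F\|_{p_1}\|H\|_{p_2}$ is valid also for $p<1$. Together with Lemma 3, it gives (7) at all five points.

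**The point $(1,\infty)$.** Let $|t|\le R$. By Cauchy–Schwarz, (4) and Lemma 1,
$$\|k_t\cdot U_tg\|_1\le\|w_R^Qk_t\|_2\,\|w_R^{-Q}U_tg\|_2\lesssim\|w_R^{-Q}g\|_2\lesssim R^{Q/2}\|g\|_\infty .$$
Apply this to the translates $g_y(x)=g(yx)$. By (2) and left invariance,
$$\|U_tf\cdot U_tg\|_1\le\int|f(y)|\,\|k_t\cdot U_tg_y\|_1\,dy\lesssim R^{Q/2}\|f\|_1\|g\|_\infty .$$
Inserting this in (6) gives (7).

**All other exponents.** In the coordinates $(1/p_1,1/p_2)$, the range $p_1\le p_2$ is the union of four triangles. Written as pairs $(p_1,p_2)$, their vertices are the common point $(2,2)$ together with:

- $(\infty,\infty)$ and $(2,\infty)$ for the union of Regions I and II;
- $(2,\infty)$ and $(1,\infty)$ for Region III;
- $(1,\infty)$ and $(1,2)$ for Region IV;
- $(1,2)$ and $(1,1)$ for Region V.

On each triangle $\sigma$ is an affine function of $(1/p_1,1/p_2)$, and (7) holds at the vertices. Two applications of the bilinear Riesz–Thorin theorem give (7) on the whole triangle. Choosing $\varepsilon<\alpha-\sigma(p_1,p_2)$ and summing over $R$ completes the proof. ∎

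**Remark.** The gain for $p<1$ comes from (8), which estimates the integral in $t$ pointwise, before the $L^p$ quasi-norm is taken. In [BMS] the $p$-triangle inequality is applied to the terms of a Fourier series, and this costs the extra $1/p-1$.
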